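\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\fl}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[Second order freeness in total variation]
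{Second Order Freeness in Total Variation: sums, products and $R$-diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that second order limit distributions determine, in total variation, the joint law of all the eigenvalues of a sum or product of randomly rotated matrices. Under mild regularity, a summand or factor can be replaced by any ensemble with the same limit distribution and the same limiting fluctuations of traces. After normalizing the trace, no test can asymptotically detect the change. No Gaussian component is needed. When the other matrix is GUE or Wishart, the normalization is unnecessary and the condition on the fluctuations is also necessary. For products of $R$-diagonal ensembles the conclusion holds for the whole matrix. When both summands have semicircular limits, we find the asymptotic density of the eigenvalues with respect to the GUE. In particular, the eigenvalues of a complex Wigner matrix with a Gaussian component are contiguous to those of the GUE.
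\end{abstract}

\maketitle

\section{Introduction}

Let $A_N$ and $B_N$ be Hermitian $N\times N$ matrices and let $U$ be a Haar distributed unitary. By Voiculescu's theorem \cite{v}, the limit eigenvalue distribution of
\[
X_N=A_N+UB_NU^*
\]
depends on $A_N$ and $B_N$ only through their own limit distributions. The same is true of the product $A_N^{1/2}UB_NU^*A_N^{1/2}$ of positive matrices.

Second order freeness \cite{ms,mss} is the corresponding statement for fluctuations. The centered traces $\Tr f(X_N)$ are of order one, and their limit law can be computed from the limit laws of the traces of $A_N$ and $B_N$. The second order cumulants of \cite{cmss} linearize this computation. Arizmendi and Mingo \cite{am} developed the theory for even and $R$-diagonal operators and applied it to products of Ginibre and Wishart matrices. A transform for general products is given in \cite{als}, and analytic questions are studied in \cite{dm}.

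These results concern a fixed number of traces. The joint law of the $N$ eigenvalues of $X_N$ is a much finer object. It governs every gap and every extreme value, and it depends on each of the $2N$ eigenvalues of $A_N$ and $B_N$. It is natural to ask how much of this dependence the second order theory misses.

We show that asymptotically it misses nothing. Suppose that $B_N$ and $B_N'$ satisfy a mild regularity condition and that, for smooth $f$, the variables
\[
\Tr f(B_N)-N\int f\,d\mu
\qquad\text{and}\qquad
\Tr f(B'_N)-N\int f\,d\mu
\]
have the same limit law. Suppose only that $A_N$ is bounded and has a limit distribution without atoms. Then
\begin{equation}\label{eq:intro}
\big\|\,\text{law of }\mathrm{spec}(A_N+UB_NU^*)-\text{law of }\mathrm{spec}(A_N+UB'_NU^*)\,\big\|_{\TV}\longrightarrow 0,
\end{equation}
where both spectra are shifted to have mean zero. The same holds for products. This is so even when the spectra of $B_N$ and $B_N'$ have mutually singular laws. We give three applications in Section \ref{sec:examples}.

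\begin{enumerate}
\item Invertible $R$-diagonal ensembles with the same determining sequences, in the sense of \cite{am}, become indistinguishable as random matrices after multiplication by a Ginibre matrix.
\item If $A_N$ and $B_N$ are deterministic matrices of semicircular quantiles, the eigenvalues of $X_N$ are asymptotically those of a traceless GUE matrix, reweighted by an explicit Gaussian function of its traces.
\item The eigenvalues of a complex Wigner matrix $H$ with a Gaussian component are asymptotically those of the GUE, reweighted by an explicit function of $\Tr H^2$ and $\Tr H^4$.
\end{enumerate}

Several kinds of information beyond traces were already available. For $X_N$ there are the local law of Bao, Erd\H{o}s and Schnelli \cite{bes} and the bulk universality theorem of Che and Landon \cite{cl}. Bulk universality for Wigner matrices with a Gaussian component is due to Johansson \cite{j2}, and it was recently proved for polynomials of Wigner matrices by Guionnet, Huang and Wang \cite{ghw}. The homogenization theory of Dyson Brownian motion \cite{lsy,bo} compares two spectra eigenvalue by eigenvalue after a GUE matrix has been added to both.

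The closest results in total variation that we know of are the approximate transport maps of \cite{bfg} for one-matrix models, and those of Figalli and Guionnet \cite{fg} for weakly interacting several-matrix models. In statistics, Onatski, Moreira and Hallin \cite{omh} showed that the likelihood ratio for a weak spike in a white Wishart matrix is asymptotically a function of a linear spectral statistic. We know of no earlier result of the form \eqref{eq:intro}.

The proof uses neither a local law nor a formula for the eigenvalue density. Let $u(B)$ be the expectation of a bounded function of the spectrum of $A+UBU^*$. Since $u$ is invariant under conjugation, the divided differences of the function $b_i\mapsto\partial u/\partial b_i$ are entries of the higher derivatives of $u$. Averaging over $U$ makes those derivatives small. So $\partial u/\partial b_i$ is a smooth function of the eigenvalue $b_i$, and $u$ responds only to smooth linear statistics of $B$. The derivative bounds use integration by parts in the manner of the Malliavin calculus \cite{nu}, with Hastings' theorem on quantum expanders \cite{h} supplying the non-degeneracy. The passage from divided differences to smooth functions follows Whitney \cite{w}.

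\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation and lists the results that we quote. Section \ref{sec:results} states the main theorems. Section \ref{sec:divided} contains two lemmas on divided differences, and Section \ref{sec:smoothing} proves the derivative bounds. In Section \ref{sec:proofs} we prove Theorems \ref{MT1}, \ref{MT2} and \ref{MT3}, and in Section \ref{sec:gue} we prove Theorem \ref{MT4}. Section \ref{sec:examples} gives the applications and two counterexamples.

\section{Second order distributions and total variation}\label{sec:prelim}

\subsection{Notation}
We write $\tr=N^{-1}\Tr$. The operator norm is $\|\cdot\|$, and $|\cdot|$ is the Hilbert--Schmidt norm of a matrix or tensor. The letters $U$ and $V$ denote Haar unitaries, independent of everything else. The GUE is normalized to have the semicircle law $\msc$ on $[-2,2]$ as its limit. A \emph{Wishart matrix} is $GG^*/N$, where $G$ is an $N\times M$ standard complex Gaussian matrix, $M\ge N$, and $M/N$ has a finite limit. The $C^k$ norm of a function is the largest supremum norm of its derivatives of orders $0,\dots,k$.

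For a signed measure we put $\|P\|_{\TV}=\sup\{|\int F\,dP| : |F|\le1\}$. Two probability measures are thus at distance at most $2$. On a Euclidean space the supremum may be restricted to $F\in C_c^\infty$. The distance between two unitarily invariant Hermitian ensembles equals the distance between the laws of their eigenvalues. The same holds for bi-unitarily invariant ensembles and their singular values.

\subsection{Regular ensembles}

\begin{definition}\label{def:thick}
A probability measure $\mu$ on $\bR$ with compact support $S$ is \emph{thick} if it has no atoms and there are $c>0$ and $0<\kappa<2$ such that
\[
\mu([x-r,x+r])\ge c\,r^\kappa\qquad (x\in S,\ 0<r\le 1).
\]
Its \emph{quantiles} are $\gamma_i=\inf\{x:\mu((-\infty,x])\ge (i-\frac12)/N\}$. For $0<\epsilon\le\frac12$, a Hermitian matrix with eigenvalues $b_1\le\dots\le b_N$ is \emph{$\epsilon$-close} to $\mu$ if
\[
\sum_{i=1}^N (b_i-\gamma_i)^2\le N^{-\epsilon}.
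\]
\end{definition}

A density that is positive and continuous inside an interval and vanishes no faster than a square root at the ends is thick, with $\kappa=3/2$. Closeness asks for the eigenvalues to be located within $N^{-(1+\epsilon)/2}$ in mean square, which is far coarser than their spacing.

For a Hermitian matrix $B$ we put
\[
\nu_B(f)=\Tr f(B)-N\int f\,d\mu .
\]
Fix an interval $[-\ell,\ell]$ containing the $2$-neighborhood of $S$. Let $e_0,e_1,\dots$ be its real Fourier basis, ordered by frequency. Let $H^{-k}$ be the Hilbert space of periodic distributions with the norm
\[
\|\nu\|_{-k}^2=\sum_{j\ge0}(1+j)^{-2k}\,\nu(e_j)^2 .
\]
If $\nu$ is supported within distance $1$ of $S$, then
\begin{equation}\label{eq:dual}
|\nu(f)|\le C\,\|f\|_{C^k}\,\|\nu\|_{-k}.
\end{equation}

\begin{definition}\label{def:regular}
A Hermitian ensemble $\{B_N\}$ is \emph{regular with limit $\mu$} if $\mu$ is thick and there are $\epsilon$ and $l$ such that
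\begin{enumerate}
\item $B_N$ is $\epsilon$-close to $\mu$ with probability tending to $1$;
\item $\nu_{B_N}(f)$ converges in law for every $f\in C^l(\bR)$.
\end{enumerate}
A Hermitian ensemble $\{A_N\}$ is \emph{diffuse} if, for some $R$, we have $\|A_N\|\le R$ with probability tending to $1$, and its empirical spectral measure converges weakly in probability to a measure $\mu_0$ without atoms.
\end{definition}

Deterministic sequences are allowed, and every regular ensemble is diffuse. The next lemma is the classical argument of Minlos for random distributions.

\begin{lemma}\label{lem:field}
Let $\{B_N\}$ be regular and let $k\ge l+3$. Then $\nu_{B_N}$ converges in law in $H^{-k}$ to a random distribution $\nu$ supported on $S$.
\end{lemma}

\begin{proof}
On the Banach space of periodic $C^l$ functions let
\[
p(f)=\sup_N\E\min(1,|\nu_{B_N}(f)|).
\]
This function is even, subadditive and lower semicontinuous, and $p(f/n)\to0$ as $n\to\infty$ for each $f$. By Baire's theorem, for each $\eta>0$ there is $\delta>0$ such that $p(f)\le2\eta$ when $\|f\|_{C^l}\le\delta$.

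Take $f=t\sum_{j\le J}(1+j)^{-l-2}g_je_j$, with independent standard Gaussians $g_j$. Then $\E\|f\|_{C^l}\le Ct$. For small $t$, not depending on $J$, we therefore have $\|f\|_{C^l}\le\delta$ with probability at least $1-\eta$. Averaging over $f$ and letting $J\to\infty$ gives
\[
\E\min\big(1,\,t|g_0|\,\|\nu_{B_N}\|_{-l-2}\big)\le3\eta .
\]
Thus $\|\nu_{B_N}\|_{-l-2}$ is tight. Bounded sets of $H^{-l-2}$ are relatively compact in $H^{-k}$, and condition (2) identifies the limit. The support statement follows from condition (1).
\end{proof}

We call $\nu$ the \emph{limit field} of the ensemble. Its law is determined by its values on polynomials. In the usual examples it is Gaussian. Its covariance is then given by the fluctuation moments
\[
\varphi_2(b^m,b^n)=\cov(\nu(x^m),\nu(x^n))
\]
of second order free probability, and its mean is the $1/N$ correction to the moments.

\subsection{Results that we quote}\label{subsec:quoted}
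Let $C_j(2\cos\theta)=2\cos j\theta$ be the Chebyshev polynomials, and put
\[
\xi_j(X)=\Tr C_j(X)-N\int C_j\,d\msc .
\]

\smallskip
(A) \emph{Expansion} (\cite{h}; see also \cite{bc}). Let $W_1,W_2$ be independent Haar unitaries. The norm of $Y\mapsto\frac14\sum_{i=1}^2(W_iYW_i^*+W_i^*YW_i)$ on the traceless matrices, with the Hilbert--Schmidt norm, is at most $\sqrt3/2+o(1)$ with probability tending to $1$.

\smallskip
(B) \emph{Concentration} \cite[Ch.~5]{me}. If $F$ is $\Lambda$-Lipschitz on $U(N)$ for the Hilbert--Schmidt distance, then $F(U)$ differs from its median by more than $t$ with probability at most $Ce^{-cNt^2/\Lambda^2}$.

\smallskip
(C) \emph{Gaussian and deterministic matrices} \cite{ms,ms2}. Let $B_N$ be deterministic and bounded, with limit distribution $\mu$. Let $X_N=\sqrt t\,G+B_N$ with $G$ a GUE matrix, or $X_N=A^{1/2}B_NA^{1/2}$ with $A$ Wishart. The centered traces of powers of $X_N$ converge jointly to a Gaussian family whose covariance depends on $B_N$ only through $\mu$. Moreover
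\[
\E\Tr X_N^n=N\,Q_n(\tr B_N,\dots,\tr B_N^n)+O(1/N).
\]
Here $Q_n$ is a polynomial, which in the Wishart case is also polynomial in $M/N$. Its last variable occurs only linearly, with coefficient $1$ or $(M/N)^n$ respectively.

\smallskip
(D) \emph{Correlated GUE matrices} \cite{j1,cd,ms}. Let $G,G',\dots$ be finitely many GUE matrices that are real linear combinations of independent ones, with fixed coefficients and nonnegative correlations. Then the variables $\xi_j(G),\xi_j(G'),\dots$ converge jointly to a centered Gaussian family. The limit covariance of $\xi_i(G)$ and $\xi_j(G')$ is $\delta_{ij}\,j\rho^j$, where $\rho$ is the correlation of $G$ and $G'$.

\smallskip
(E) \emph{Wigner matrices} \cite{eyy,bwz}. Let $\sqrt N\,W$ be Hermitian with independent entries on and above the diagonal, all with subexponential tails. Above the diagonal let them be copies of $w$, where $\E w=\E w^2=0$, $\E|w|^2=1$ and $\E|w|^4=2+\kappa_4$. On the diagonal let them be identically distributed, centered and of variance $1$. Then $W$ is regular with limit $\msc$, with $\epsilon=\frac12$ and $l=4$. The variables $\nu(C_j)$, $j\ge1$, are independent with law $N(0,j)$, except that $\nu(C_2)$ has variance $2(1+\kappa_4)$ and $\nu(C_4)$ has mean $\kappa_4$. This includes the GUE.

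\section{Statement of results}\label{sec:results}

Rotating $B$ cannot change the trace of $A+B$ or the determinant of $AB$. So in general one scalar has to be removed from the spectrum.

\begin{notation}
Let $\bP_+(A,B)$ be the law of the ordered eigenvalues of $X-\tr(X)1$, where $X=A+UBU^*$. For $A\ge0$, $A\ne0$ and $B>0$, let $\bP_\times(A,B)$ be the law of the ordered eigenvalues of $X/\tr(X)$, where $X=A^{1/2}UBU^*A^{1/2}$. If $A$ and $B$ are random, they are taken to be independent and we average over them. We write $\bP_*$ for either law. \emph{In statements about products we always assume that the matrices are positive as above and that $S\subset(0,\infty)$.}
\end{notation}

Our main theorem is the following.

\begin{theorem}\label{MT1}
Let $\{A_N\}$ be diffuse. Let $\{B_N\}$ and $\{B_N'\}$ be regular with the same limit $\mu$, and suppose that their limit fields have the same law. Then, for both sums and products,
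\[
\lim_{N\to\infty}\big\|\bP_*(A_N,B_N)-\bP_*(A_N,B'_N)\big\|_{\TV}=0 .
\]
\end{theorem}

Since $\bP_*(A,B)=\bP_*(B,A)$, both matrices can be replaced when both are regular. The theorem follows from an estimate for deterministic matrices.

\begin{theorem}\label{MT2}
Let $\mu$ be thick and let $\mu_0$ be compactly supported without atoms. Fix $R$, $\epsilon$ and an integer $k\ge1$. There is a constant $C$ such that the following holds for all large $N$. Suppose that $\|A\|\le R$ and that the empirical spectral measure of $A$ is within Kolmogorov distance $1/100$ of $\mu_0$. If $B$ and $B'$ are $\epsilon$-close to $\mu$, then
\begin{equation}\label{eq:MT2}
\big\|\bP_*(A,B)-\bP_*(A,B')\big\|_{\TV}\le C\big(\|\nu_B-\nu_{B'}\|_{-k}+N^{-\epsilon}\big).
\end{equation}
\end{theorem}

The order $k$ is arbitrary, so only very smooth statistics of $B$ matter. When $A$ is GUE or Wishart, no normalization is needed and there is a converse.

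\begin{theorem}\label{MT3}
Let $\{B_N\}$ and $\{B_N'\}$ be regular with the same limit. Let $X_N=\sqrt t\,G+B_N$, with $G$ an independent GUE matrix and $t>0$, or let $X_N=A^{1/2}B_NA^{1/2}$, with $A$ an independent Wishart matrix. Define $X'_N$ from $B_N'$ in the same way. The total variation distance between the eigenvalue laws of $X_N$ and $X_N'$ tends to $0$ if and only if the limit fields of $B_N$ and $B'_N$ have the same law.
\end{theorem}

For semicircular summands we can identify the law of the spectrum. Let $\bG_N$ be the eigenvalue law of $G-\tr(G)1$, with $G$ a GUE matrix. Regard $\xi=(\xi_j)_{j\ge2}$ as a function of the eigenvalues, and let $\cN=\bigotimes_{j\ge2}N(0,j)$.

\begin{theorem}\label{MT4}
Let $\{A_N\}$ and $\{B_N\}$ be independent regular ensembles with limit $\msc$. Let $\alpha_j$ and $\beta_j$ be the values of their limit fields at $C_j$. Let $p,q>0$ with $p+q=1$, and put $\bP_N=\bP_+(\sqrt p\,A_N,\sqrt q\,B_N)$. With further independent standard Gaussians $g_j$, let
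\begin{equation}\label{eq:zeta}
\zeta_j=p^{j/2}\al\alpha_j+q^{j/2}\beta_j+\sqrt{j(1-p^j-q^j)}\;g_j .
\end{equation}
Then the law of $(\zeta_j)_{j\ge2}$ has a density $L$ with respect to $\cN$. For every bounded continuous function $L'$ of finitely many coordinates,
\begin{equation}\label{eq:MT4}
\lim_{N\to\infty}\big\|\bP_N-L'(\xi)\,\bG_N\big\|_{\TV}=\|L-L'\|_{L^1(\cN)} .
\end{equation}
If $B_N$ is a GUE matrix, the same holds without removing any traces, with the indices $j\ge1$.
\end{theorem}

Taking $L'$ close to $L$ shows that $\bP_N$ is asymptotically the GUE reweighted by $L(\xi)$. In particular $\bP_N$ is \emph{contiguous} to $\bG_N$: if $\bG_N(\Omega_N)\to0$, then $\bP_N(\Omega_N)\to0$. If $L>0$ almost everywhere, the reverse implication holds too. Taking $L'=1$ shows that the distance between the two spectra converges to the distance between their second order limits.

\section{Lemmas on divided differences}\label{sec:divided}

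For a function $g$ on distinct real points, put
\[
g[x_1,\dots,x_m]=\sum_{j=1}^m\frac{g(x_j)}{\prod_{l\ne j}(x_j-x_l)} .
\]
If $g$ is a real function on $b_1<\dots<b_N$, we set
\[
[g]_m^2=N^{-m}\sum_{i_1,\dots,i_m\text{ distinct}}g[b_{i_1},\dots,b_{i_m}]^2 .
\]
Let $\cH$ be the Euclidean space of Hermitian $N\times N$ matrices, with inner product $\Tr(XY)$.

\begin{lemma}\label{lem:cyclic}
Let $u$ be a smooth, real, conjugation invariant function on an invariant open subset of $\cH$. Let $b=\diag(b_1,\dots,b_N)$ be a point of this set with $b_1<\dots<b_N$, and put $g(b_i)=\partial u/\partial b_{ii}$. Then for $1\le m\le N$,
\[
[g]_m\le N^{-m/2}\,|D^mu(b)| .
\]
\end{lemma}

\begin{proof}
Extend $D^mu(b)$ to a complex multilinear form on $M_N(\bC)$. We claim that for distinct $i_1,\dots,i_m$,
\begin{equation}\label{eq:cyclic}
D^mu(b)(E_{i_1i_2},E_{i_2i_3},\dots,E_{i_mi_1})=g[b_{i_1},\dots,b_{i_m}] .
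\end{equation}
The matrix units form an orthonormal basis of the complexification of $\cH$, so the lemma follows by summing squares.

To prove the claim, approximate $u$ in $C^m$ near the orbit of $b$ by polynomials and average these over $U(N)$. This reduces us to the case of an invariant polynomial, that is, a symmetric polynomial in the eigenvalues. The matrix $b+s_1E_{i_1i_2}+\dots+s_mE_{i_mi_1}$ has characteristic polynomial
\[
\Big(\prod_{j=1}^m(x-b_{i_j})-s_1\cdots s_m\Big)\prod_{i\notin\{i_1,\dots,i_m\}}(x-b_i).
\]
Its eigenvalues depend only on $s=s_1\cdots s_m$. The eigenvalue at $b_{i_j}$ has derivative $1/\prod_{l\ne j}(b_{i_j}-b_{i_l})$ at $s=0$. So the coefficient of $s_1\cdots s_m$ in $u$ is the right hand side of \eqref{eq:cyclic}.
\end{proof}

Next we show that bounds on these averages force $g$ to be close to a smooth function at every eigenvalue. This is where thickness is used.

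\begin{lemma}\label{lem:whitney}
Let $\mu$ be thick, and fix $\epsilon$ and $k$. There are $m$ and $C$ such that the following holds for all large $N$. Let $\diag(b_1,\dots,b_N)$ be $\epsilon$-close to $\mu$, with $b_1<\dots<b_N$, and suppose that $[g]_j\le1$ for $1\le j\le m+1$. Then there is a smooth function $h$, supported within distance $3$ of $S$, such that
\[
\|h\|_{C^k}\le C\qquad\text{and}\qquad \max_i|g(b_i)-h(b_i)|\le C/N .
\]
\end{lemma}

\begin{proof}
Choose $m$ so large that
\[
\omega:=m-\kappa(m+1)/2>k\qquad\text{and}\qquad m(1-\kappa/2)\,\epsilon\ge3 .
\]
Let $r_n=4^{-n}$, and let $n_0$ be the largest $n$ with $r_n\ge2N^{-\epsilon/2}$. We have $|b_i-\gamma_i|\le r_{n_0}/2$ for all $i$. Hence for $x\in S$ and $n\le n_0$, the set $\{i:|b_i-x|\le r_n\}$ is an interval of at least $cN(r_n/2)^\kappa-1$ integers. Since $Nr_{n_0}^\kappa\to\infty$, it contains at least $c'Nr_n^\kappa$ integers of each residue class modulo $m$.

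Choose random nodes $Y=(y_1,\dots,y_m)$ independently, where $y_j=b_i$ and $i$ is uniform among the indices in this interval that are congruent to $j$. Let $P_Y$ be the polynomial of degree less than $m$ that interpolates $g$ on $Y$, and put $P_{n,x}=\E P_Y$. We need three estimates.

First, Newton's formula reads $P_Y(s)=\sum_jg[y_1,\dots,y_j]\prod_{l<j}(s-y_l)$. For $n=0$ each node is uniform on at least $c'N$ points, so $\E|g[y_1,\dots,y_j]|\le C$ by Cauchy--Schwarz. Thus $P_{0,x}$ has bounded $C^k$ norm on $[x-3,x+3]$.

Second, let $|s-x|\le3r_{n+1}$ and $|s-x'|\le3r_n$. We claim that
\begin{equation}\label{eq:swap}
\big|(P_{n+1,x}-P_{n,x'})^{(l)}(s)\big|\le Cr_n^{\omega-l}\qquad(0\le l\le k).
\end{equation}
Take independent sets of nodes for the two polynomials and exchange the nodes one at a time. At each step a node $y$ is replaced by a node $y'$ of the same residue class, while the set $Z$ of the other $m-1$ nodes is fixed. If $y=y'$, nothing changes. Otherwise all $m+1$ nodes are distinct and
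\[
P_{Z\cup y}(s)-P_{Z\cup y'}(s)=(y-y')\,g[Z,y,y']\prod_{z\in Z}(s-z).
\]
All the nodes are within $4r_n$ of $s$. They are independent, and each is uniform on at least $c'Nr_{n+1}^\kappa$ points. By Cauchy--Schwarz, the mean of $|g[Z,y,y']|$ is at most $Cr_n^{-\kappa(m+1)/2}$. This proves \eqref{eq:swap}.

Third, let $|b_i-x|\le3r_{n_0}$. The difference $g(b_i)-P_Y(b_i)$ is zero if $b_i\in Y$, and it equals $g[Y,b_i]\prod_j(b_i-y_j)$ otherwise. By Cauchy--Schwarz again,
\begin{equation}\label{eq:point}
|g(b_i)-P_{n_0,x}(b_i)|\le Cr_{n_0}^m\Big(\frac{N^{m+1}}{(Nr_{n_0}^\kappa)^m}\Big)^{1/2}
=C\sqrt N\,r_{n_0}^{m(1-\kappa/2)}\le \frac CN .
\end{equation}

It remains to glue the polynomials. Let $S_n$ be a maximal $r_n$-separated subset of $S$. Choose smooth functions $\theta_{n,x}\ge0$, for $x\in S_n$, supported in $[x-3r_n,x+3r_n]$ and with $|\theta_{n,x}^{(l)}|\le Cr_n^{-l}$, whose sum is $1$ on the $r_n$-neighborhood of $S$. Put
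\begin{align*}
h_n&=\sum_{x\in S_n}\theta_{n,x}P_{n,x},\\
d_n&=\sum_{x\in S_{n+1}}\sum_{x'\in S_n}\theta_{n+1,x}\,\theta_{n,x'}\,(P_{n+1,x}-P_{n,x'}),
\end{align*}
and $h=h_0+\sum_{n<n_0}d_n$. The supports have bounded overlap, so \eqref{eq:swap} gives $\|d_n\|_{C^k}\le Cr_n^{\omega-k}$. Hence $\|h\|_{C^k}\le C$. On the $r_{n_0}$-neighborhood of $S$, which contains every $b_i$, we have $d_n=h_{n+1}-h_n$ and so $h=h_{n_0}$. Now apply \eqref{eq:point}.
\end{proof}

\section{Smoothing by a free summand or factor}\label{sec:smoothing}

In this section $A$ is as in Theorem \ref{MT2}, and $a=VAV^*$. Expectations are over $V$. The matrix $b$ ranges over a bounded, open, invariant subset of $\cH$ that contains all matrices $\epsilon$-close to $\mu$. We enlarge $R$ so that $\|b\|\le R$ there. In the case of products we choose the set so that $b$ is also bounded below by a positive constant. Constants do not depend on $N$, $A$, $b$ or the test function.

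Fix $F\in C_c^\infty(\bR^N)$ with $|F|\le1$. For sums and products respectively, let
\[
\phi=F\Big(\big(\Tr(a+b-\tr(a+b)1)^j\big)_{j\le N}\Big),\qquad
\phi=F\Big(\big(\Tr(ab)^j/(\tr ab)^j\big)_{j\le N}\Big).
\]
The first $N$ power sums determine the eigenvalues. So the left hand side of \eqref{eq:MT2} is the supremum over $F$ of $|\E\phi(V,B)-\E\phi(V,B')|$. We shall prove the following.

\begin{proposition}\label{prop:smooth}
There is a smooth conjugation invariant function $u(b)$ such that, for all large $N$ and all $b$ that are $\epsilon$-close to $\mu$,
\[
|u(b)-\E\phi(V,b)|\le e^{-cN}\qquad\text{and}\qquad |D^mu(b)|\le C_mN^{m/2}\quad(m\ge1).
\]
\end{proposition}

\subsection{A spectral gap}
On the Hilbert space $M_N(\bC)$ consider the positive operator
\[
\Sigma(Y)=[a,[a,Y]]+[b,[b,Y]]+\tr(Y)1 .
\]

\begin{lemma}\label{lem:gap}
There are $\lambda,c>0$ such that, for large $N$ and $b$ $\epsilon$-close to $\mu$, we have $\Sigma\ge3\lambda$ with probability at least $1-e^{-cN}$.
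\end{lemma}

\begin{proof}
The distribution functions $F_{\mu_0}$ and $F_\mu$ are continuous. Choose Lipschitz functions $f_1$ and $f_2$ that are uniformly within $1/100$ of $e^{2\pi iF_{\mu_0}}$ and $e^{2\pi iF_\mu}$. Let $\Lambda$ bound their Lipschitz constants. If $a_j$ is the $j$th eigenvalue of $A$, then $|F_{\mu_0}(a_j)-j/N|\le1/100+1/N$. Hence $|f_1(a_j)-e^{2\pi ij/N}|\le0.075$ for large $N$. The same holds for $f_2(b_j)$.

The spectrum of $\Sigma$ is unchanged by conjugating $a$ and $b$ simultaneously, so we may rotate both by independent Haar unitaries. The ordered eigenvalues of a Haar unitary are uniformly within $o(1)$ of the points $e^{2\pi ij/N}$, in probability. We can therefore construct independent Haar unitaries $W_1$ and $W_2$, with the eigenvectors of $a$ and $b$, such that
\[
\|W_1-f_1(a)\|\le0.08,\qquad \|W_2-f_2(b)\|\le0.08
\]
with probability tending to $1$. By (A), also with probability tending to $1$, every traceless $Y$ satisfies
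\[
|[W_1,Y]|^2+|[W_2,Y]|^2\ge(4-2\sqrt3-o(1))\,|Y|^2\ge0.49\,|Y|^2 .
\]
In an eigenbasis of $a$ we see that $|[f_1(a),Y]|\le\Lambda|[a,Y]|$, and likewise for $b$. So on this event
\[
\Lambda\,\langle Y,\Sigma Y\rangle^{1/2}\ge(0.7-2\sqrt2\cdot0.08)\,|Y|\ge0.4\,|Y| .
\]
On scalar matrices $\Sigma$ is the identity. Thus the median of the smallest eigenvalue of $\Sigma$ is at least $6\lambda:=\min(1,0.16\Lambda^{-2})$. This eigenvalue is a $CR^2$-Lipschitz function of $V$, and (B) completes the proof.
\end{proof}

Let $\cO$ be the open set of pairs $(V,b)$ on which $\Sigma>\lambda$.

\subsection{Exchanging derivatives}
Let $(K_\alpha)$ be an orthonormal basis of $\cH$, so that $\sum_\alpha K_\alpha^2=N1$. Let $\partial_\alpha$ be the derivative along $V\mapsto e^{isK_\alpha}V$, and let $\partial'_\alpha$ be the derivative in $b$ in the direction $K_\alpha$. Each $\partial'_\alpha$ commutes with each $\partial_\beta$. We put $\tau=0$ for sums and $\tau=1$ for products. On $\cO$ define an operator on $M_N(\bC)$ by
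\begin{equation}\label{eq:T}
T(Y)=\Sigma^{-1}\big(-i[a,a^\tau Y]+i[b,Yb^\tau]\big)\,b^{-\tau}.
\end{equation}
Let $(T_{\beta\alpha})$ be its matrix in the basis $(K_\alpha)$. It does not depend on $F$.

\begin{lemma}\label{lem:exchange}
On $\cO$ we have $\partial'_\beta\phi=\sum_\alpha T_{\beta\alpha}\,\partial_\alpha\phi$.
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_\alpha(\partial_\alpha\phi)K_\alpha$ and $\Gamma'=\sum_\alpha(\partial'_\alpha\phi)K_\alpha$. Note that $\partial_\alpha a=i[K_\alpha,a]$.

For sums, $d\phi=\Tr(Q\,d(a+b))$, where $Q$ is a polynomial in $a+b$ whose coefficients depend on the point. Thus $\Gamma'=Q$ and $\Gamma=i[a,Q]$. We also have $[b,Q]=-[a,Q]$. Since $\phi$ is unchanged by adding a scalar to $b$, we have $\Tr Q=0$.

For products, $d\phi=\Tr(P(ab)\,d(ab))$ for a real polynomial $P$ depending on the point. Put $Q=P(ab)\,ab$. Then $\Gamma'=Qb^{-1}$ and $\Gamma=i(Q-Q^*)$. We also have $bQ=Q^*b$ and $Qa=aQ^*$. Since $\phi$ is unchanged by scaling $b$, we have $\Tr Q=0$.

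In both cases it follows that
\[
[a,Q]=-i\,a^\tau\Gamma,\qquad [b,Q]=i\,\Gamma b^\tau,\qquad \tr Q=0,\qquad \Gamma'=Qb^{-\tau}.
\]
So $\Sigma(Q)=-i[a,a^\tau\Gamma]+i[b,\Gamma b^\tau]$, and $\Gamma'=T(\Gamma)$.
\end{proof}

\subsection{Tame operators}
Let $Z=(Z_{\alpha_1\cdots\alpha_j})$ be a family of operators on $M_N(\bC)$. If we declare some of the $j$ indices to be row indices and the others to be column indices, we obtain a block operator. Let $\fl Z$ be the largest operator norm obtained in this way. It is unchanged by permuting the indices, or by transposing all the operators in the basis $(K_\alpha)$.

For two families with separate multi-indices we have
\begin{equation}\label{eq:submult}
\fl{(Z_\alpha Z'_\beta)}\le\fl Z\,\fl{Z'} .
\end{equation}
Indeed, each block operator on the left is the product of a block operator of $Z$ and a block operator of $Z'$, each tensored with an identity. Since $\sum_\alpha K_\alpha^2=N1$, the family of left multiplications by the $K_\alpha$ has $\fl{\cdot}=\sqrt N$. So does the family of right multiplications.

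Call an operator valued function $Z$ on $\cO$ \emph{tame} if, for all $j,l\ge0$,
\[
\fl{(\partial_{\alpha_1}\cdots\partial_{\alpha_j}\partial'_{\beta_1}\cdots\partial'_{\beta_l}Z)}\le C_{j,l}\,N^{(j+l)/2}\qquad\text{on }\cO .
\]

\begin{lemma}\label{lem:tame}
The operator $T$ is tame.
\end{lemma}

\begin{proof}
The derivative $\partial_{\alpha_1}\cdots\partial_{\alpha_j}a$ is a signed sum of $2^j$ products, up to a power of $i$. In each product, $a$ and each of $K_{\alpha_1},\dots,K_{\alpha_j}$ occur once. By \eqref{eq:submult}, left and right multiplication by $a$ are tame. The same is clear for $b$, and the constant operator $Y\mapsto\tr(Y)1$ is tame.

By the Leibniz rule and \eqref{eq:submult}, sums and products of tame operators are tame. If $Z$ is tame and $\|Z^{-1}\|\le C$, then $Z^{-1}$ is tame. This follows by induction on the order, by differentiating $ZZ^{-1}=1$. The lemma now follows from \eqref{eq:T}.
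\end{proof}

\subsection{The derivative bounds}
The operators $\partial_\alpha$ are skew-adjoint on $L^2(U(N))$, and they commute with $\Delta=-\sum_\alpha\partial_\alpha^2$. For a tensor valued function $\psi$ on $U(N)$, put
\[
\|\psi\|_{(s)}^2=\langle\psi,(1+\Delta/N)^s\psi\rangle .
\]
For an integer $s\ge0$ this equals
\[
\sum_{j=0}^s\binom sj N^{-j}\sum_{\alpha_1,\dots,\alpha_j}\E|\partial_{\alpha_1}\cdots\partial_{\alpha_j}\psi|^2 .
\]
We have $\sum_\alpha\|\partial_\alpha f\|^2_{(-s-1)}=\langle f,\Delta(1+\Delta/N)^{-s-1}f\rangle\le N\|f\|_{(-s)}^2$. By duality,
\begin{equation}\label{eq:div}
\Big\|\sum_\alpha\partial_\alpha Y_\alpha\Big\|_{(s)}\le\sqrt N\,\|(Y_\alpha)_\alpha\|_{(s+1)} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Choose $\theta_1,\theta_2\in C_c^\infty(\bR)$ with values in $[0,1]$. Take $\theta_1=1$ on $[0,\lambda]$ and $\theta_1=0$ on $[2\lambda,\infty)$. Take $\theta_2(0)=1$ and $\theta_2=0$ on $[\frac12,\infty)$. Put
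\[
\chi=\theta_2\big(\Tr\theta_1(\Sigma)\big),\qquad u(b)=\E(\chi\phi),
\]
where this trace is that of an operator on $M_N(\bC)$. Then $\chi$ is supported in $\cO$, and $\chi=1$ where $\Sigma\ge2\lambda$. Both $\chi$ and $\phi$ are invariant under simultaneous conjugation of $a$ and $b$, so $u$ is invariant. The first assertion follows from Lemma \ref{lem:gap}.

Write $\theta_1(\Sigma)$ as a Fourier integral of $e^{it\Sigma}$. Duhamel's formula then shows that each derivative of $\chi$ is bounded by a power of $N$ depending only on its order. These derivatives vanish where $\Sigma\ge3\lambda$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:chi}
\big\|(\partial'_{\beta_1}\cdots\partial'_{\beta_l}\chi)_{\beta_1,\dots,\beta_l}\big\|_{(s)}\le C_{l,s}\qquad(l,s\ge0).
\end{equation}

Let $\psi(V,b)$ be smooth and supported in $\cO$. By Lemma \ref{lem:exchange} and integration by parts on $U(N)$,
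\[
\partial'_\beta\,\E(\phi\psi)=\E(\phi\,\mathcal D_\beta\psi),\qquad\text{where}\quad
\mathcal D_\beta\psi=\partial'_\beta\psi-\sum_\alpha\partial_\alpha(T_{\beta\alpha}\psi).
\]
The function $\mathcal D_\beta\psi$ is again supported in $\cO$, so we may iterate. Since $|\phi|\le1$, it suffices to show that for every constant tensor $w$ with $|w|=1$,
\begin{equation}\label{eq:goal}
\Big\|\sum_{\beta_1,\dots,\beta_m}w_{\beta_1\cdots\beta_m}\,\mathcal D_{\beta_1}\cdots\mathcal D_{\beta_m}\chi\Big\|_{(0)}\le C_mN^{m/2}.
\end{equation}

Expand the product and move every $\partial'$ to the right by the Leibniz rule, so that it falls either on a factor $T$ or on $\chi$. This gives a signed sum of at most $C_m$ terms. Each term is built as follows. We first contract some of the $m$ indices of $w$ with $\partial'$-derivatives of $\chi$. By \eqref{eq:chi}, the resulting tensor valued function has $\|\cdot\|_{(m)}\le C$. We then apply, at most $m$ times, an operation of the form
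\[
\psi\longmapsto\sum_\alpha\partial_\alpha Y_\alpha,\qquad
Y_\alpha=\sum_{\beta,\beta_1,\dots,\beta_l}(\partial'_{\beta_1}\cdots\partial'_{\beta_l}T_{\beta\alpha})\,\psi_{\beta\beta_1\cdots\beta_l\,\bullet}\,.
\]
Each such operation uses up $l+1$ indices, and the indices marked $\bullet$ are untouched.

To estimate $Y$, apply the Leibniz rule to its $\partial$-derivatives. Use Lemma \ref{lem:tame} for the transpose of $T$, with $\beta_1,\dots,\beta_l$ as column indices and the new $\partial$-indices as row indices. This gives $\|Y\|_{(s+1)}\le CN^{l/2}\|\psi\|_{(s+1)}$. By \eqref{eq:div}, the operation has norm at most $CN^{(l+1)/2}$ from $\|\cdot\|_{(s+1)}$ to $\|\cdot\|_{(s)}$. At most $m$ indices are used up in total, and \eqref{eq:goal} follows.
\end{proof}

\section{Replacing a summand or factor}\label{sec:proofs}

\subsection{The proof of Theorem \ref{MT2}}
We may assume that $B=\diag(b_i)$ and $B'=\diag(b_i')$, with nondecreasing entries. The ordered vectors that are $\epsilon$-close to $\mu$ form a convex set, which contains the strictly increasing vector $(\gamma_i)$. By continuity we may thus assume that both vectors are strictly increasing.

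Put $\delta_i=b_i'-b_i$ and $b^{(s)}=(1-s)B+sB'$. Then $\sum_i\delta_i^2\le4N^{-\epsilon}$, and each $b^{(s)}$ is $\epsilon$-close to $\mu$ with distinct eigenvalues. Fix $F$ and let $u$ be given by Proposition \ref{prop:smooth}. Let $g_s$ be the function of Lemma \ref{lem:cyclic} at the point $b^{(s)}$.

That lemma and the proposition give $[g_s]_j\le C_j$ for each $j$. By Lemma \ref{lem:whitney} there is $h_s$ with $\|h_s\|_{C^k}\le C$ that agrees with $g_s$ within $C/N$ at every $b_i^{(s)}$. Let $H_s$ be the primitive of $h_s$ that vanishes at $-\infty$. By Taylor's formula,
\begin{align*}
\frac d{ds}u(b^{(s)})&=\sum_i\delta_i\,g_s(b_i^{(s)})\\
&=\sum_i\big(H_s(b'_i)-H_s(b_i)\big)+O\Big(\sum_i\delta_i^2+\frac1N\sum_i|\delta_i|\Big)\\
&=(\nu_{B'}-\nu_B)(H_s)+O(N^{-\epsilon}).
\end{align*}
By \eqref{eq:dual}, this is bounded by the right hand side of \eqref{eq:MT2}, uniformly in $s$ and $F$. Integrate over $s$, replace $u$ by $\E\phi$ at the two ends, and take the supremum over $F$. \qed

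\subsection{The proof of Theorem \ref{MT1}}
We prove a stronger statement, which we shall use again in Section \ref{sec:gue}.

\begin{proposition}\label{prop:cont}
Let $\{A_N\}$ be diffuse. Let $\{B_N\}$ and $\{B_N'\}$ be regular with limit $\mu$ and with common parameters $\epsilon$ and $l$. Let $k\ge l+3$. For any coupling of the limit fields $\nu$ and $\nu'$,
\[
\limsup_N\big\|\bP_*(A_N,B_N)-\bP_*(A_N,B_N')\big\|_{\TV}\le\E\min\big(2,\,C\|\nu-\nu'\|_{-k}\big),
\]
where $C$ depends only on $\mu_0$, $\mu$, $R$, $\epsilon$ and $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:field}, Skorokhod's theorem and the gluing of couplings, we can realize all the variables on one space so that $\nu_{B_N}\to\nu$ and $\nu_{B'_N}\to\nu'$ in probability in $H^{-k}$. We take $A_N$ independent of them. With probability tending to $1$, the triple $(A_N,B_N,B_N')$ satisfies the hypotheses of Theorem \ref{MT2}. The distance between two mixtures is at most the average of the distances. So the claim follows from \eqref{eq:MT2} and bounded convergence.
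\end{proof}

Theorem \ref{MT1} is the case $\nu=\nu'$. \qed

\subsection{The proof of Theorem \ref{MT3}}
We first show that \eqref{eq:MT2} holds for the unnormalized spectra, up to a term $o(1)$ that accounts for the event on which the GUE or Wishart matrix fails the hypotheses of Theorem \ref{MT2}. Let $B$ and $B'$ be deterministic and $\epsilon$-close to $\mu$.

For the sum, $\Tr G$ is a standard Gaussian independent of $G-\tr(G)1$. So $\Tr X_N$ is independent of $X_N-\tr(X_N)1$. Replacing $B$ by $B'$ shifts it by $(\nu_{B'}-\nu_B)(x)$, which costs at most $C\|\nu_B-\nu_{B'}\|_{-k}$ in total variation.

For the product, write $A=\rho A_1$ with $\rho=\Tr A/\E\Tr A$. Then $\rho$ is a Gamma variable of shape $NM$, independent of $A_1$. Condition on the spectrum of $A_1$. The spectrum of $X_N$ is determined by its normalized version together with
\[
\log\det X_N=N\log\rho+\log\det A_1+\log\det B,
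\]
and these two are conditionally independent. The translates of $N\log\rho$ have Fisher information $M/N$. So the shift by $(\nu_{B'}-\nu_B)(\log)$ also costs at most $C\|\nu_B-\nu_{B'}\|_{-k}$.

The proof of Proposition \ref{prop:cont} now gives the same bound for the unnormalized spectra. This proves that the condition is sufficient.

For the converse, condition on $B_N$ and use (C). Expand $Q_j$ to first order about the moments of $\mu$. After a deterministic centering that depends on $B_N$ only through $\mu$, the vector $(\Tr X_N^j)_{j\le n}$ converges in law to
\[
Z+J\big((\nu(x^j))_{j\le n}\big).
\]
Here $Z$ is Gaussian and independent of $\nu$, and $J$ is an invertible triangular matrix. The law of $Z$ and the matrix $J$ are the same for both ensembles. If the total variation distance tends to $0$, the two limits have the same law. The characteristic function of $Z$ has no zeros, so $(\nu(x^j))_{j\le n}$ and $(\nu'(x^j))_{j\le n}$ have the same law for every $n$. Hence so do $\nu$ and $\nu'$. \qed

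\section{The density with respect to the GUE}\label{sec:gue}

To prove Theorem \ref{MT4}, we replace $A_N$ and $B_N$ by reweighted GUE matrices and then compute the density of their sum. Fix $\eta>0$.

\subsection{Reweighted GUE matrices}
Let $k_0=\max(l,4)+3$, where $l$ works for both ensembles, and let $k=2k_0+3$. A distribution $\nu\in H^{-k_0}$ supported on $[-2,2]$ is continuous for the norm of $C^{k_0}[-2,2]$. By Markov's inequality for polynomials,
\begin{equation}\label{eq:cheb1}
|\nu(C_j)|\le Cj^{2k_0}\|\nu\|_{-k_0}.
\end{equation}
The $j$th Chebyshev coefficient of a function in the unit ball of $H^k$ is $O(j^{1-k})$. So the Chebyshev series of such a function converges in $C^{k_0}[-2,2]$. If $\nu(1)=0$, as is the case for limit fields, we get
\begin{equation}\label{eq:cheb2}
\|\nu\|_{-k}\le C\sum_{j\ge1}j^{1-k}\,|\nu(C_j)| .
\end{equation}

Let $L_1$ be a bounded continuous probability density with respect to $\bigotimes_{j\le n}N(0,j)$. Reweight the GUE by $L_1(\xi_1,\dots,\xi_n)$. The normalizing constant tends to $1$. By (E), the reweighted ensemble is regular with $\epsilon=\frac12$ and $l=4$. For its limit field $\nu'$, the vector $(\nu'(C_j))_{j\le n}$ has density $L_1$, and $\nu'(C_j)$ has law $N(0,j)$ for $j>n$.

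Such densities can approximate any law on $\bR^n$ weakly. Let $\nu$ be the limit field of $A_N$. By \eqref{eq:cheb1} and \eqref{eq:cheb2}, we may choose first $n$ and then $L_1$ so that, in a suitable coupling, $\|\nu-\nu'\|_{-k}$ is as small as we please in probability. Choose $L_2$ in the same way for $B_N$, with the same $n$. The constant in Proposition \ref{prop:cont} does not depend on $n$, $L_1$ or $L_2$. Applying that proposition twice, we can arrange that
\begin{equation}\label{eq:tilt}
\limsup_N\|\bP_N-\widetilde\bP_N\|_{\TV}\le\eta .
\end{equation}
Here $\widetilde\bP_N$ is defined as follows. Let $G_1,G_2$ be independent GUE matrices, and put
\[
X=\sqrt p\,G_1+\sqrt q\,G_2,\qquad \Lambda=L_1(\xi(G_1))\,L_2(\xi(G_2)).
\]
In this section $\xi$ stands for $(\xi_1,\dots,\xi_n)$. Then $\widetilde\bP_N$ is the eigenvalue law of $X^\circ=X-\tr(X)1$ after reweighting by $\Lambda$.

\subsection{The density of the sum}
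Before reweighting, $X$ is a GUE matrix. After reweighting, its density with respect to the GUE is $\E(\Lambda\mid X)$, up to a factor that tends to $1$. Let $L_0(\xi(X))$ be the conditional expectation of $\Lambda$ given $\xi(X)$, computed in the Gaussian limit (D). The function $L_0$ is bounded and continuous. We claim that
\begin{equation}\label{eq:replica}
\E\big(\E(\Lambda\mid X)-L_0(\xi(X))\big)^2\longrightarrow0 .
\end{equation}

Let $Y$ be another independent GUE matrix, and put
\[
\widetilde G_1=\sqrt p\,X+\sqrt q\,Y,\qquad \widetilde G_2=\sqrt q\,X-\sqrt p\,Y .
\]
Given $X$, the pair $(\widetilde G_1,\widetilde G_2)$ is an independent copy of $(G_1,G_2)$. Let $\widetilde\Lambda$ be the corresponding copy of $\Lambda$. The expectation in \eqref{eq:replica} equals
\[
\E\big[(\Lambda-L_0(\xi(X)))\,(\widetilde\Lambda-L_0(\xi(X)))\big].
\]
The correlation of $G_i$ with $\widetilde G_{i'}$ is the product of their correlations with $X$, and this relation is preserved by taking $j$th powers. By (D), the vectors $(\xi(G_1),\xi(G_2))$ and $(\xi(\widetilde G_1),\xi(\widetilde G_2))$ are therefore conditionally independent given $\xi(X)$ in the Gaussian limit. This proves \eqref{eq:replica}.

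For $j\ge2$ we have $\int C_j'\,d\msc=0$, so $\xi_j(X)-\xi_j(X^\circ)\to0$ in probability. Also $\xi_1(X)=\Tr X$ is a standard Gaussian independent of $X^\circ$. Let $L_\eta$ be obtained from $L_0$ by integrating out the first coordinate against $N(0,1)$. Then \eqref{eq:tilt} and \eqref{eq:replica} give
\begin{equation}\label{eq:approx}
\limsup_N\|\bP_N-L_\eta(\xi)\,\bG_N\|_{\TV}\le\eta .
\end{equation}

\subsection{The proof of Theorem \ref{MT4}}
For bounded continuous $L'$ depending on finitely many coordinates,
\begin{equation}\label{eq:L1}
\|L_\eta(\xi)\bG_N-L'(\xi)\bG_N\|_{\TV}\longrightarrow\|L_\eta-L'\|_{L^1(\cN)} .
\end{equation}
Together with \eqref{eq:approx}, this gives $\|L_\eta-L_{\eta'}\|_{L^1(\cN)}\le\eta+\eta'$. So $L_\eta$ converges in $L^1(\cN)$ to a probability density $L$ as $\eta\to0$. Now \eqref{eq:MT4} follows from \eqref{eq:approx} and \eqref{eq:L1}.

It remains to identify $L$. In the Gaussian limit (D), given $\xi(G_1)$ and $\xi(G_2)$, the variables $\xi_j(X)$ are independent Gaussians. They have means $p^{j/2}\xi_j(G_1)+q^{j/2}\xi_j(G_2)$ and variances $j(1-p^j-q^j)$. Reweighting by $\Lambda$ does not change this conditional law. So $L_\eta\,\cN$ is the law of \eqref{eq:zeta}, with $\alpha$ and $\beta$ replaced by the values of the two approximating fields. We may take these fields to converge to the true ones as $\eta\to0$. Hence $L\,\cN$ is the law of $(\zeta_j)_{j\ge2}$.

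If $B_N$ is a GUE matrix, take $L_2=1$ and use the unnormalized bound from the proof of Theorem \ref{MT3}. The argument is then the same, with $X$ and $L_0$ in place of $X^\circ$ and $L_\eta$. \qed

\section{Examples and applications}\label{sec:examples}

\subsection{$R$-diagonal ensembles}
Let $Z_N$ be a bi-unitarily invariant ensemble. Suppose that $Z_NZ_N^*$ is regular, with limit supported in $(0,\infty)$ and with a centered Gaussian limit field. Its moments and fluctuation moments are those of $zz^*$, for a second order $R$-diagonal element $z$. The \emph{determining sequences} of $z$ are
\[
\beta_n=\kappa_{2n}(z,z^*,\dots,z,z^*),\qquad \beta_{m,n}=\kappa_{2m,2n}(z,z^*,\dots,z,z^*).
\]
By \cite[Thm.~3.5]{am} and its first order counterpart, they determine the first and second order cumulants of $zz^*$. They therefore determine the limit distribution and the law of the limit field.

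\begin{corollary}
Let $Z_N$ and $Z_N'$ be as above, with the same determining sequences. Let $Y_N$ be an independent bi-unitarily invariant ensemble such that $Y_N^*Y_N$ is diffuse. Then the total variation distance between the laws of the matrices
\[
\frac{Y_NZ_N}{|Y_NZ_N|}\qquad\text{and}\qquad\frac{Y_NZ'_N}{|Y_NZ'_N|}
\]
tends to $0$. If $Y_N$ is a product of independent square Ginibre matrices, the same holds for $Y_NZ_N$ and $Y_NZ_N'$.
\end{corollary}

\begin{proof}
The products are bi-unitarily invariant, so it is enough to compare their singular values. The squares of these are the eigenvalues of $Y_N^*Y_N\,Z_NZ_N^*$, and Theorem \ref{MT1} applies. For the last statement, apply Theorem \ref{MT3} to the rightmost Ginibre factor and then multiply by the others.
\end{proof}

The conclusion covers every statistic of the product, including its complex eigenvalues and its eigenvectors.

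\subsection{Sums with semicircular limits}

\begin{example}[Deterministic summands]
Let $A_N=B_N=\diag(\gamma_1,\dots,\gamma_N)$, with the quantiles of $\msc$. For $f\in C^1$, the number $\nu_{A_N}(f)$ is the integral over $[0,1]$ of a mean zero sawtooth of period $1/N$ against the derivative of $f\circ F_{\msc}^{-1}$. This derivative is integrable, so $\nu_{A_N}(f)\to0$. Thus the ensemble is regular and its limit field is zero.

Put $c_j=p^j+q^j$. By Theorem \ref{MT4}, the eigenvalues of $\sqrt p\,A_N+\sqrt q\,UB_NU^*$ are asymptotically those of a traceless GUE matrix reweighted by
\[
L=\prod_{j\ge2}\frac1{\sqrt{1-c_j}}\exp\Big(-\frac{c_j\,\xi_j^2}{2j(1-c_j)}\Big).
\]
Since $\sum_jc_j<\infty$, the product converges and is positive almost everywhere. So the two spectra are mutually contiguous.
\end{example}

\begin{example}[Wigner matrices with a Gaussian component]
Let $H=\sqrt p\,W+\sqrt q\,G$, with $W$ as in (E) and $G$ an independent GUE matrix. Let $s=p^2\kappa_4$, which is the fourth cumulant of the off-diagonal entries of $\sqrt N\,H$. In \eqref{eq:zeta} only the variance of $\zeta_2$ and the mean of $\zeta_4$ differ from their GUE values. So the eigenvalues of $H$ are asymptotically those of the GUE reweighted by
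\[
L=\frac1{\sqrt{1+s}}\exp\Big(\frac{s\,\xi_2^2}{4(1+s)}+\frac{s\,\xi_4}{4}-\frac{s^2}8\Big).
\]
The two spectra are mutually contiguous, and their total variation distance tends to $0$ exactly when $s=0$. Any property that the GUE spectrum has with probability tending to $1$ is therefore shared by the spectrum of $H$. When $s=0$, every limit law for the GUE spectrum carries over, whatever the scale or the number of eigenvalues involved.
\end{example}

\subsection{Large multiplicities}

\begin{example}
Let $A$ be as in Theorem \ref{MT2} and let $B=\diag((i-\frac12)/N)$. Let $n$ divide $N$. Obtain $B'$ by cutting the eigenvalues of $B$ into consecutive blocks of length $n$ and replacing each eigenvalue by the mean of its block. Then $\Tr B=\Tr B'$ and
\[
\sum_i(b_i-b_i')^2=\Tr B^2-\Tr B'^2=\frac{n^2-1}{12N}.
\]
Taylor's formula about the block means gives $\|\nu_B-\nu_{B'}\|_{-3}\le Cn^2/N$.

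If $n\le N^{(1-\epsilon)/2}$, Theorem \ref{MT2} shows that the spectra of $A+UBU^*$ and $A+UB'U^*$ are within $CN^{-\epsilon}$ in total variation. Yet $B$ has simple spectrum and every eigenvalue of $B'$ has multiplicity $n$.

The exponent $1/2$ is optimal. If $n^2/N\to\infty$, the traces of the squares of the two sums have bounded variances by (B), while their means differ by $(n^2-1)/(12N)$. The distance then tends to $2$.
\end{example}

\subsection{Counterexamples}
We end by showing that two of our hypotheses cannot be dropped.

\begin{example}[The normalization]
Let $A_N$ and $B_N$ be deterministic, and let $B_N'=B_N+N^{-2}1$. The limit fields agree. The traces of the two sums are different constants, so the unnormalized spectra have mutually singular laws.
\end{example}

\begin{example}[A hard edge]
Let $\mu$ be uniform on $[0,1]$ and let $B_N$ be the diagonal matrix of its quantiles. Obtain $B_N'$ by replacing the smallest entry by $0$. Both ensembles are regular, with limit field zero. If $A$ is Wishart, then $A^{1/2}B_NA^{1/2}$ is almost surely invertible and $A^{1/2}B_N'A^{1/2}$ never is. So for products, the factor being replaced must stay away from $0$. The other factor need not.
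\end{example}

\begin{thebibliography}{99}

\bibitem{als} O.~Arizmendi, L.~Lionni and S.~Sigarreta, The second order $R$ transform for products of free operators, arXiv:2611.36275.

\bibitem{am} O.~Arizmendi and J.~A.~Mingo, Second order cumulants: second order even elements and $R$-diagonal elements, arXiv:1912.09873.

\bibitem{bwz} Z.~Bai, X.~Wang and W.~Zhou, CLT for linear spectral statistics of Wigner matrices, \textit{Electron. J. Probab.} \textbf{14} (2009), 2391--2417.

\bibitem{bes} Z.~Bao, L.~Erd\H{o}s and K.~Schnelli, Local law of addition of random matrices on optimal scale, \textit{Comm. Math. Phys.} \textbf{349} (2017), 947--990.

\bibitem{bfg} F.~Bekerman, A.~Figalli and A.~Guionnet, Transport maps for $\beta$-matrix models and universality, \textit{Comm. Math. Phys.} \textbf{338} (2015), 589--619.

\bibitem{bc} C.~Bordenave and B.~Collins, Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations, \textit{Invent. Math.} \textbf{237} (2024), 221--273.

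\bibitem{bo} P.~Bourgade, Extreme gaps between eigenvalues of Wigner matrices, \textit{J. Eur. Math. Soc.} \textbf{24} (2022), 2823--2873.

\bibitem{cd} T.~Cabanal-Duvillard, Fluctuations de la loi empirique de grandes matrices al\'eatoires, \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{37} (2001), 373--402.

\bibitem{cl} Z.~Che and B.~Landon, Local spectral statistics of the addition of random matrices, \textit{Probab. Theory Related Fields} \textbf{175} (2019), 579--654.

\bibitem{cmss} B.~Collins, J.~A.~Mingo, P.~\'Sniady and R.~Speicher, Second order freeness and fluctuations of random matrices III. Higher order freeness and free cumulants, \textit{Doc. Math.} \textbf{12} (2007), 1--70.

\bibitem{dm} M.~Diaz and J.~A.~Mingo, On the analytic structure of second-order non-commutative probability spaces and functions of bounded Fr\'echet variation, arXiv:2201.04112.

\bibitem{eyy} L.~Erd\H{o}s, H.-T.~Yau and J.~Yin, Rigidity of eigenvalues of generalized Wigner matrices, \textit{Adv. Math.} \textbf{229} (2012), 1435--1515.

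\bibitem{fg} A.~Figalli and A.~Guionnet, Universality in several-matrix models via approximate transport maps, \textit{Acta Math.} \textbf{217} (2016), 81--176.

\bibitem{ghw} A.~Guionnet, J.~Huang and X.~Wang, Bulk universality for polynomials of Wigner matrices, arXiv:2612.10014.

\bibitem{h} M.~B.~Hastings, Random unitaries give quantum expanders, \textit{Phys. Rev. A} \textbf{76} (2007), 032315.

\bibitem{j1} K.~Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \textit{Duke Math. J.} \textbf{91} (1998), 151--204.

\bibitem{j2} K.~Johansson, Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices, \textit{Comm. Math. Phys.} \textbf{215} (2001), 683--705.

\bibitem{lsy} B.~Landon, P.~Sosoe and H.-T.~Yau, Fixed energy universality of Dyson Brownian motion, \textit{Adv. Math.} \textbf{346} (2019), 1137--1332.

\bibitem{me} E.~S.~Meckes, \textit{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

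\bibitem{mss} J.~A.~Mingo, P.~\'Sniady and R.~Speicher, Second order freeness and fluctuations of random matrices II. Unitary random matrices, \textit{Adv. Math.} \textbf{209} (2007), 212--240.

\bibitem{ms} J.~A.~Mingo and R.~Speicher, Second order freeness and fluctuations of random matrices I. Gaussian and Wishart matrices and cyclic Fock spaces, \textit{J. Funct. Anal.} \textbf{235} (2006), 226--270.

\bibitem{ms2} J.~A.~Mingo and R.~Speicher, \textit{Free Probability and Random Matrices}, Fields Institute Monographs \textbf{35}, Springer, 2017.

\bibitem{nu} D.~Nualart, \textit{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{omh} A.~Onatski, M.~J.~Moreira and M.~Hallin, Asymptotic power of sphericity tests for high-dimensional data, \textit{Ann. Statist.} \textbf{41} (2013), 1204--1231.

\bibitem{v} D.~Voiculescu, Limit laws for random matrices and free products, \textit{Invent. Math.} \textbf{104} (1991), 201--220.

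\bibitem{w} H.~Whitney, Differentiable functions defined in closed sets I, \textit{Trans. Amer. Math. Soc.} \textbf{36} (1934), 369--387.

\end{thebibliography}
\end{document}
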